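\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\avg}{avg}

\title{Nonlinear Rayleigh inequalities for clamped plates: sharp planar stability and higher dimensional ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bucur and Laugesen proved that the disk minimizes the clamped quotient $\norm{\Delta u}_q/\norm{u}_p$ at fixed area for all $p$ and $q$, and conjectured the analogue for balls. We strengthen their theorem by a remainder that is quadratic in the Fraenkel asymmetry. The exponent two is optimal for every pair $(p,q)$ at which the eigenvalue is positive. We also settle the equality case they left open at $q=1$. In dimensions $n\ge5$ we prove their conjecture, with a quadratic remainder, for all admissible $p$ and all $q$ in an open interval around $2$. In every dimension $n\ge3$ we prove it near $(p,q)=(2,2)$ and near the part of the critical line where $q>2-2/n$. The main tool bounds the volume on which a trial function is negative linearly by the deficit of its positive part.
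\end{abstract}

\section{Introduction and main results}

How much does the fundamental tone of a clamped plate rise when its shape departs from a disk? And in higher dimensions, does the ball remain best when the norms in the Rayleigh quotient are changed? Bucur and Laugesen \cite{BL} showed that the disk is optimal for every pair of Lebesgue norms. We make their theorem quantitative, and extend it to open sets of exponents in every dimension.

The difficulty in both questions is change of sign. Rearrangement on the nodal sets cannot tell a real plate from two balls that exchange flux across their whole boundaries, and so it allows a small negative ball to be attached almost for free. We show that in Euclidean space the negative set has a cost proportional to its volume. The reason is that a nearly optimal function, after a change of dependent variable, nearly solves an obstacle problem.

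\subsection*{Definitions}

Throughout, $\Omega\subset\R^n$ is nonempty, bounded and open, $n\ge2$, and $\Omega^*$ is the centered ball of equal volume. For $1\le p,q\le\infty$ put
\[
 \Gamma_{p,q}(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{\norm{\Delta u}_q}{\norm u_p},
 \qquad \beta=\frac1p+\frac2n-\frac1q .
\]
The infimum is unchanged if taken over the clamped Sobolev space \cite[Lemma 6]{BL}, and $\Gamma_{p,q}(t\Omega)=t^{-n\beta}\Gamma_{p,q}(\Omega)$. The \emph{compact range} is $\beta>0$. The Fraenkel asymmetry is $\A(\Omega)=\min_x|\Omega\triangle(x+\Omega^*)|/|\Omega|$. We study the inequality
\begin{equation}\label{main}
 \Gamma_{p,q}(\Omega)\ge\Gamma_{p,q}(\Omega^*)\bigl(1+c\,\A(\Omega)^2\bigr),
 \qquad c=c(n,p,q)>0 .
\end{equation}

\subsection*{Disk stability for all $p,q$}

\begin{theorem}[Sharp planar stability]\label{thm:plane}
Let $n=2$ and $1\le p,q\le\infty$, with $(p,q)\ne(\infty,1)$. Then \eqref{main} holds for every $\Omega$. For none of these pairs can the exponent $2$ be lowered.

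When $q=1$ and $p<\infty$, one has $\Gamma_{p,1}(\Omega)=\Gamma_{p,1}(\Omega^*)$ if and only if $\Omega$ is a disk with a set of zero $H^1$-capacity removed.
\end{theorem}

At the excluded corner the eigenvalue vanishes on every set. Theorem 1 of \cite{BL} is \eqref{main} with $c=0$, and the ``only if'' assertion answers the question posed after that theorem. Section~\ref{sec:plane} proves the inequality, and Section~\ref{sec:equality} treats equality and sharpness.

\subsection*{Higher dimensional ball minimality}

Conjecture 3 of \cite{BL} asserts \eqref{main} with $c=0$ throughout the compact range, for $n\ge3$.

\begin{theorem}[Ball minimality on open sets of exponents]\label{thm:high}
Let $n\ge3$. There are numbers $\varepsilon_n>0$ and $p_0(n,q)<nq/(n-2q)$ such that \eqref{main} holds for every $\Omega$ in each of the following cases.
\begin{enumerate}
\item[(a)] $n\ge5$, $|q-2|<\varepsilon_n$, and $p\ge1$ is any exponent with $\beta>0$.
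\item[(b)] $n=3$ or $4$, and $|p-2|+|q-2|<\varepsilon_n$.
\item[(c)] $2-2/n<q<n/2$ and $p_0(n,q)<p<nq/(n-2q)$.
\end{enumerate}
\end{theorem}

In particular, in every dimension the ball minimizes the first eigenvalue of the clamped $p$-bilaplacian for $p$ on both sides of $2$. Section~\ref{sec:high} gives the proof.

Theorem~\ref{thm:high} falls short of the full conjecture, and also of the natural intermediate statement that the ball is optimal whenever $q\ge2$. The numbers $\varepsilon_n$ and $p_0$ come from compactness arguments and are not explicit.

\subsection*{Prior work on Rayleigh's conjecture}

For $(p,q)=(2,2)$, Szeg\H o \cite{Sz} treated fundamental modes of one sign and Talenti \cite{T81} introduced the two-ball method. Nadirashvili \cite{N} settled the plane, and Ashbaugh and Benguria \cite{AB} dimensions two and three. Dimensions four and five are due to Suragan \cite{Su} and to Dai, Sun and Zhang \cite{DSZ1}, who also settled all higher dimensions \cite{DSZ2}. Suragan obtained \eqref{main} at $(2,2)$ for $n=4,5$. These recent proofs use the identity $\norm{\Delta u}_2=\norm{D^2u}_2$, which is special to $q=2$.

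The edge $p=\infty$ was proved in all dimensions in \cite{BL}. See Leylekian \cite{Le} for related work on the sharp Poincar\'e inequality in $W_0^{2,p}$, and \cite{ALM} for sharp stability of Talenti's comparison with nonnegative sources.

Several ideas below are borrowed. The level set calculation is Talenti's \cite{T76}. The use of Kato's inequality to compare solutions in $L^1$ goes back to Brezis and Strauss \cite{BS}; Blank \cite{Bl} proved a related stability in measure for the obstacle problem. The directional monotonicity in Lemma~\ref{lem:flat} is standard in free boundary theory \cite{CKS}, \cite[Chapter 4]{PSU}. Lemma~\ref{lem:cc} is a form of concentration compactness \cite{Li}. Summing second variations over conformal fields of the sphere, as in Lemma~\ref{lem:radial}, is a device of Lawson and Simons \cite{LS} and Xin \cite{X}.

\subsection*{The cost of a negative part}

Both theorems rest on the next estimate, which holds in the whole compact range with $q>1$. Let $B$ be the centered ball of unit volume. Let $\gamma=\gamma_{p,q}\ge\Gamma_{p,q}(B)$ be the infimum of the quotient over \emph{radial} functions in $C_c^\infty(B)$.

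\begin{theorem}[Deficit of the positive part]\label{thm:pos}
Let $n\ge2$, $q>1$ and $\beta>0$. Suppose $|\Omega|=1$, $u\in C_c^\infty(\Omega)$ and $\norm{\Delta u}_q=1$, and put $d=1-\gamma\norm{u_+}_p$. Then
\[
 \A(\Omega)^2+|\{u<0\}|\le Cd,\qquad \norm{u_-}_p\le Cd^{\,1/p+2/n}.
\]
The constant $C=C(n,p,q)$ is locally bounded for finite $p,q$ in this range.
\end{theorem}

The point is that $\norm{u_-}_p^p$ is of higher order than $d$ for every $p\ge1$. Section~\ref{sec:pos} proves the theorem.

\section{Reduction to level sets}\label{sec:level}

From now on $|\Omega|=1$ and $f=-\Delta u$. Radial functions are written in the volume variable $s=\omega_n|x|^n$. With $I(s)=n\omega_n^{1/n}s^{1-1/n}$, the radial Laplacian is $(I^2z')'$. If $\varphi\in L^q(0,1)$ has mean zero, then
\begin{equation}\label{radial}
 z(s)=\int_s^1I(\sigma)^{-2}\int_0^\sigma\varphi(t)\,dt\,d\sigma
 \qquad\text{satisfies}\qquad \gamma\norm z_p\le\norm\varphi_q .
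\end{equation}
To see this, approximate $\varphi$ by mean-zero functions in $C_c^\infty(0,1)$ and use Fatou's lemma. As an infimum of continuous functions, $\gamma_{p,q}$ is upper semicontinuous in the exponents.

We may always assume that $\nabla u\ne0$ almost everywhere on $\{u\ne0\}$. Indeed, take $\eta\in C_c^\infty(\Omega)$ positive on the support of $u$. After replacing $\eta$ by $\eta e^{\lambda x_1}$ it has this property, and then so does $u+\varepsilon\eta$. In both steps only countably many parameters fail, since the exceptional sets are pairwise disjoint.

Put $a=|\{u>0\}|$ and $\mu(t)=|\{u>t\}|$ for $t\ge0$. By the coarea formula, $\mu$ and the decreasing rearrangement $u^*$ of $u_+$ are absolutely continuous. Define the \emph{rank} $s_u=\mu(u)$ on $\{u>0\}$. Extend it to a measure preserving map $\Omega\to(0,1)$ by ordering the remaining points according to decreasing values of $f$. Let
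\[
 \Phi(s)=\int_{\{s_u<s\}}f\,dx .
\]
If $t>0$ is a regular value, then $\Phi(\mu(t))=\int_{\{u=t\}}|\nabla u|$. On $[a,1]$ the function $\Phi$ is concave, with $\Phi(1)=0$. Hence $\Phi\ge0$. Set $\theta=I^2/(-\mu'\Phi)$ at rank $s=\mu(t)$, and $\theta=0$ on $(a,1)$. Then
\begin{equation}\label{talenti}
 u^*(s)=\int_s^1\theta\,\Phi\,I^{-2}\,d\sigma .
\end{equation}

Let $\langle\cdot\rangle$ denote the average over $\{u=t\}$ with weight $|\nabla u|^{-1}$, so that $\int_{\{u>0\}}\phi\,dx=\int_0^a\langle\phi\rangle\,ds$. Put $J=-\mu'(u)|\nabla u|^2$ and $Y=\sqrt{J/\Phi}$. Then $\langle Y^2\rangle=1$ and $\langle Y\rangle=\sqrt\theta\,\Per\{u>t\}/I$. The Cauchy--Schwarz and isoperimetric inequalities give
\begin{equation}\label{Y}
 \theta\le1,\qquad \Per\{u>t\}\le I/\sqrt\theta,\qquad \langle(Y-1)^2\rangle\le2(1-\theta).
\end{equation}
We combine the second inequality with the theorem of Fusco, Maggi and Pratelli \cite{FMP}:
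\begin{equation}\label{fmp}
 \A(E)^2\le C_n\Bigl(\frac{\Per E}{I(|E|)}-1\Bigr).
\end{equation}

For $\beta>0$, inserting H\"older's bound for $\Phi$ in \eqref{talenti} and applying Minkowski's inequality yields
\begin{equation}\label{crude}
 \norm{u_\pm}_p\le C_n\beta^{-1}|\{\pm u>0\}|^\beta\norm f_{L^q(\{\pm u>0\})}.
\end{equation}
For $1<q<n/2$ put $p^*=nq/(n-2q)$, and let $1/S_q$ be the norm of the Newtonian potential from $L^q(\R^n)$ to $L^{p^*}(\R^n)$. By \eqref{talenti}, $u^*$ is dominated by the potential of the symmetric decreasing rearrangement of $|f|\one_{\{u>0\}}$. Therefore
\begin{equation}\label{sobolev}
 S_q\norm{u_\pm}_p\le\norm f_{L^q(\{\pm u>0\})},\qquad p\le p^*.
\end{equation}
The Riesz--Thorin theorem makes $\log S_q$ concave in $1/q$, and hence continuous. Riesz rearrangement, density and scaling show that $S_q=\gamma_{p^*,q}$.

\section{Positive part --- proof of Theorem~\ref{thm:pos}}\label{sec:pos}

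We first prove a lemma about approximate solutions of the no-sign obstacle problem. Then we express the deficit through a dual function and transform $u$ into such an approximate solution.

\subsection*{Flatness passes to smaller scales}

Let $\BB$ be the unit ball and write $v_{x,\rho}(y)=\rho^{-2}v(x+\rho y)$. Say that $v$ is \emph{$\varepsilon$-flat} if its $L^1(\BB)$ distance from some function $\frac12(y\cdot\omega-t)_+^2$, with $|\omega|=1$ and $t\ge0$, is less than $\varepsilon$.

\begin{lemma}[Propagation of flatness]\label{lem:flat}
There is $\varepsilon_0(n)>0$, and for each $C_1$ there is $\varepsilon_1>0$, with the following property. Suppose $v\in W^{2,1}(\BB)$ is $\varepsilon_0$-flat, vanishes outside a measurable set $O$, and satisfies
\[
 \norm{\Delta v-\one_O}_{L^1(\BB)}\le\varepsilon_1,\qquad
 \avg_{\rho\BB}v\le C_1\rho^2\quad(0<\rho\le1).
\]
Then $v_{0,\rho}$ is $\varepsilon_0$-flat for some $\rho\in(0,1/2]$.
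\end{lemma}

\begin{proof}
Take counterexamples $v_j,O_j$ with $\varepsilon_1\to0$. Along a subsequence, $v_j\to v$ in $L^1_{\rm loc}$ and almost everywhere, and $\one_{O_j}$ converges weakly to $\Delta v$. On $\{v\ne0\}$ we have $\one_{O_j}\to1$, while $\Delta v=0$ almost everywhere on $\{v=0\}$. Thus $\Delta v=\one_{\{v\ne0\}}$, $v\in C^1$, and $v(0)\le0$. After a rotation, interior estimates give $\norm{v-P}_{C^1(\frac34\BB)}\le\varepsilon'$, where $P=\frac12(y_n-t)_+^2$, $t\ge0$, and $\varepsilon'\to0$ as $\varepsilon_0\to0$.

Let $\zeta=\xi\cdot\nabla v-v$ for a fixed vector $\xi$, and let $x\in\frac12\BB$. If $\zeta>-1/(128n)$ on $\overline{B_{1/8}(x)}$, then $\zeta(x)\ge0$. Indeed, $\zeta$ vanishes outside the open set $\{|v|+|\nabla v|>0\}$, and inside that set $\zeta(y)+|y-x|^2/(2n)$ is harmonic, so the minimum principle applies.

For small $\varepsilon'$ we use this observation twice. With $\xi=0$ it gives $v\le0$ on $Z=\frac12\BB\cap\{y_n<-1/8\}$. Since $v$ is subharmonic, either $v=0$ or $v<0$ throughout $Z$. The second option would give $\Delta v=1$ there, contrary to $|\nabla v|\le\varepsilon'$. So $v=0$ on $Z$. Next, if $\xi_n\ge1$ and $|\xi|\le2$, then $\xi\cdot\nabla P\ge P$ in $\BB$, and hence $\xi\cdot\nabla v\ge v$ in $\frac12\BB$. Integrating vertically from $Z$ gives $v\ge0$ in $\frac14\BB$. Thus $v(0)=0$, and near the origin $v$ vanishes on the solid cone spanned by the vectors $-\xi$.

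If $v$ vanishes near the origin, its small rescalings are zero. Otherwise the origin is a free boundary point for the classical obstacle problem. By Caffarelli's classification \cite{Ca}, \cite[Chapter 3]{PSU}, a sequence of rescalings converges locally uniformly to $\frac12(y\cdot\omega)_+^2$ or to a nonzero quadratic polynomial. The cone excludes the polynomial. In either case some $v_{0,\rho}$ with $\rho\le1/2$ is $\varepsilon_0$-flat. The same then holds for $v_j$ when $j$ is large, a contradiction.
\end{proof}

\subsection*{The dual function}

Let $q>1$, $\beta>0$ and $r=q'$, and assume $u_+\ne0$. Define a load $g$ on $(0,1)$ of total mass one as follows. It is proportional to $(u^*)^{p-1}$ if $1<p<\infty$, it is constant if $p=1$, and it is the point mass at $0$ if $p=\infty$, in which case we put $\norm g_{p'}=1$. Then $\int gu^*=\norm g_{p'}\norm{u_+}_p$. The primitive $\Lambda(s)=\int_0^sg$ is concave, with $s\le\Lambda\le1$. Put
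\[
 W(s)=\int_s^1\Lambda I^{-2}\,d\sigma-c_*,\qquad f_0=|W|^{r-1}\sgn W,\qquad
 \Phi_0(s)=\int_0^sf_0,\qquad M=\int_0^1|W|^r,
\]
where $c_*>0$ is chosen so that $f_0$ has mean zero. If $z$ is the function \eqref{radial} with source $f_0$, then
\begin{equation}\label{M}
 M=\int_0^1Wf_0=\int_0^1gz\le\norm g_{p'}\norm{f_0}_q/\gamma .
\end{equation}

Multiply $u$ by a positive constant so that $\norm f_q=\norm{f_0}_q$. Define $\delta=M-\int gu^*$ and $d=1-\gamma\norm{u_+}_p/\norm f_q$. By \eqref{M},
\begin{equation}\label{deltad}
 \delta\le Md .
\end{equation}
In integrals over $\Omega$, functions of $s$ are evaluated at the rank $s_u(x)$. Fubini's theorem gives $\int_\Omega Wf=\int_0^1(-W')\Phi$, and \eqref{talenti} gives $\int gu^*=\int_0^1(-W')\theta\Phi$. Hence
\begin{equation}\label{deficit}
 \delta=\int_\Omega D\,dx+\int_0^1(-W')\,\Phi\,(1-\theta)\,ds .
\end{equation}
Here $D=|f|^q/q+|W|^r/r-Wf$ if $q<\infty$, and $D=|W|-Wf$ if $q=\infty$. Both integrands are nonnegative, and so $d\ge0$.

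\begin{proposition}[Linear control by the deficit]\label{prop:key}
Suppose $c_*\le K$, and that $q=\infty$ or $q$ lies in a fixed compact subinterval of $(1,\infty)$. Then
\[
 \A(\Omega)^2+|\{u<0\}|\le C\delta,\qquad\text{and}\qquad
 \int_{\{u<0\}}|f|^q\,dx\le C\delta\quad\text{if }q<\infty .
\]
The constant depends only on $n$, $K$ and the subinterval.
\end{proposition}

\begin{proof}
The second estimate follows from the first. Write $N$ for its left side. If $W(a)<0$, then $|W|\le K$ on $\{u<0\}$, so that $|f|^q\le C(1+D)$ there. If $W(a)\ge0$, then
\[
 \int gu^*\le\int_{\{u>0\}}(W-W(a))f\,dx\le M^{1/r}(M-N)^{1/q}\le M-N/q .
\]
In proving the first estimate we may assume that $\delta$ is small.

\medskip\noindent\emph{Step 1: an approximate obstacle equation.}
The function $-W'=\Lambda/I^2$ is nonincreasing and at least $c$. Thus $W$ is convex, and $\int f_0=0$ forces its zero to lie in $(0,1/2]$. On $[5/8,1]$, therefore, $W$ and $f_0$ are uniformly Lipschitz and lie between $-C$ and $-c$, and $\Phi_0$ is comparable to $1-s$.

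Let $m(t)=\min\{|t|,t^2\}$. Note that $m(t+t')\le C(m(t)+m(t'))$, and that $\int_\Omega m(\phi)\le C\delta$ implies $\int_\Omega|\phi|\le C\sqrt\delta$. On $\{s_u>5/8\}$ we have $D\ge c\,m(f-f_0)$. So \eqref{deficit} gives
\begin{equation}\label{basic}
 \int_{\{s_u>5/8\}}m(f-f_0)\,dx+\int_0^1\Phi(1-\theta)\,ds\le C\delta .
\end{equation}
Since $\Phi(1)=\Phi_0(1)=0$ and $\theta=0$ on $(a,1)$, it follows in turn that
\begin{equation}\label{flux}
 |\Phi-\Phi_0|\le C\sqrt\delta\ \text{ on }[5/8,1],\qquad 1-a\le C\sqrt\delta .
\end{equation}
Also $m(J-\Phi)=m(\Phi(Y^2-1))\le C\Phi(Y-1)^2$, because $\Phi\le C$ at these ranks. By \eqref{Y} and \eqref{basic},
\begin{equation}\label{J}
 \int_{\{5/8<s_u<a\}}m(J-\Phi)\,dx\le C\delta .
\end{equation}

Define $k=(1-s)/\Phi_0$ on $[3/4,1]$, let $k=0$ on $[0,5/8]$, and interpolate linearly in between. Then $k$ is uniformly Lipschitz and $k(1)f_0(1)=-1$. The function $h=-(k\Phi_0)'$ is bounded and equals $1$ on $(3/4,1)$. Put
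\[
 \bar u=\chi(u),\qquad \chi(t)=\int_0^tk(\mu(t'_+))\,dt' .
\]
The function $\bar u$ is Lipschitz, has the same sign as $u$, and belongs to $W^{2,1}(\R^n)$. On $\{u>0\}$ the chain rule gives $\Delta\bar u=-kf-k'J$, so that
\[
 \Delta\bar u-h=-k(f-f_0)-k'(J-\Phi)-k'(\Phi-\Phi_0).
\]
On the rest of $\Omega$ we have $\Delta\bar u=-k(a)f=1-k(a)(f-f_0)+O(1-a)$. Hence \eqref{basic}--\eqref{J} yield
\begin{equation}\label{obstacle}
 \Delta\bar u=h(s_u)\one_\Omega+e,\qquad \int m(e)\,dx\le C\delta,\qquad \norm e_1\le C\sqrt\delta .
\end{equation}

Let $H(s)=\int_s^\infty(1-\sigma)_+I^{-2}\,d\sigma$, so that $\Delta H=\one_B$ away from the origin. The decreasing rearrangement of $\bar u_+$ equals $\int_s^1k\theta\Phi I^{-2}$. Consequently
\begin{equation}\label{profile}
 \bar u\le C,\qquad |\bar u^*-H|\le C\sqrt\delta\ \text{ on }[3/4,1].
\end{equation}
Finally, on $\{u>0\}$ we have $|\nabla\bar u|^2=k^2J\theta\Phi/I^2\le CJ$. So \eqref{J} implies
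\begin{equation}\label{gradient}
 \int_A|\nabla\bar u|\,dx\le C(|A|+\delta)\qquad\text{for measurable }A\subset\{u>0\}.
\end{equation}

\medskip\noindent\emph{Step 2: the asymmetry.}
By \eqref{basic} there is a regular level, of rank $s_1\in(3/4,7/8)$, at which $1-\theta\le C\delta$. The corresponding superlevel set is $E=\{\bar u>\tau\}$, where $\tau=H(s_1)+O(\sqrt\delta)\ge c$. By \eqref{Y} and \eqref{fmp}, after a translation $|E\triangle B'|\le C\sqrt\delta$, where $B'$ is the centered ball of volume $s_1$.

Let $w=(\bar u-H)_+$ outside $B'$. Integration along rays and \eqref{gradient} give
\[
 \int_{\partial B'}w\le C\sqrt\delta+\int_{\partial B'}(\bar u-\tau)_+
 \le C\sqrt\delta+\int_{E\setminus B'}|\nabla\bar u|\,dx\le C\sqrt\delta .
\]
Kato's inequality and \eqref{obstacle} show that, outside $B'$,
\[
 \Delta w\ge\one_{\{u>0\}\setminus B}-|e|-C\one_E .
\]
Test this inequality with $\eta=1-s_1/(\omega_n|x|^n)$. This function vanishes on $\partial B'$, lies in $[0,1]$ outside $B'$, is at least $1/8$ outside $B$, and has $\Delta\eta<0$. Green's formula, applied first to smooth convex approximations of the positive part, gives
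\[
 \int_{\{u>0\}\setminus B}\eta\,dx+\int_{\R^n\setminus B'}w\,|\Delta\eta|\,dx
 \le\norm e_1+C|E\setminus B'|+C\int_{\partial B'}w\le C\sqrt\delta .
\]
Thus $|\{u>0\}\setminus B|\le C\sqrt\delta$. Together with \eqref{flux}, this proves $\A(\Omega)\le C\sqrt\delta$.

Since $w$ is bounded, we also get $\int_{\R^n\setminus B'}w\le C\sqrt\delta$. Put $\hat u=\min\{\bar u_+,\tau\}$ and $\hat H=\min\{H,H(s_1)\}$. Then $\int(\hat u-\hat H)_+\le C\sqrt\delta$, while the integrals of $\hat u$ and $\hat H$ differ by at most $C\sqrt\delta$, by \eqref{profile}. So $\norm{\hat u-\hat H}_1\le C\sqrt\delta$. Moreover $\norm{\bar u_-}_1\le C\sqrt\delta$, by \eqref{crude} with $p=q=1$, \eqref{basic} and \eqref{flux}. Hence
\begin{equation}\label{close}
 \norm{(\hat H-\bar u)_+}_{L^1(\R^n)}+\norm{\bar u-H}_{L^1(\R^n\setminus B')}\le C\sqrt\delta .
\end{equation}

\medskip\noindent\emph{Step 3: the negative set.}
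Let $\mathcal Me$ be the centered maximal function of $e$. We claim that $\{u<0\}\subset\{\mathcal Me>\varepsilon_2\}$ for a fixed $\varepsilon_2\in(0,1)$, once $\delta$ is small. This will finish the proof, because the weak type inequality and \eqref{obstacle} give
\[
 |\{\mathcal Me>\varepsilon_2\}|\le\frac C{\varepsilon_2}\int_{\{|e|>\varepsilon_2/2\}}|e|\,dx\le C\delta .
\]

Suppose that $\bar u(x)<0$ and $\mathcal Me(x)\le\varepsilon_2$. The averages of $\Delta\bar u$ over balls centered at $x$ are bounded, and so
\begin{equation}\label{mean}
 \avg_{B_\rho(x)}\bar u\le\bar u(x)+C_1\rho^2\le C_1\rho^2\qquad(\rho>0).
\end{equation}
Call $\rho$ \emph{good} if $\bar u_{x,\rho}$ is $\varepsilon_0$-flat. We have
\[
 |\Delta\bar u-\one_\Omega|\le|e|+C\one_E\le|e|+C|\bar u| .
\]
At a good scale, the $L^1(\BB)$ norm of the right side after rescaling is at most $C(\varepsilon_2+\rho^2)$. Fix $\varepsilon_2$ and $\rho_0$ so that this is less than $\varepsilon_1$ for $\rho\le\rho_0$. By Lemma~\ref{lem:flat}, a single good scale $\rho\le\rho_0$ then produces good scales tending to zero. That would force $\bar u(x)=0$. So there is no good scale in $(0,\rho_0]$.

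Let $R$ be the radius of $B$. Near $\partial B$ we have $H(y)=\frac12(R-|y|)_+^2+O((R-|y|)_+^3)$. Hence there are fixed $\rho_1\le\rho_0$ and $\kappa>0$ such that, if $|x|\ge R-\kappa$, the ball $B_{\rho_1}(x)$ misses $B'$ and $H_{x,\rho_1}$ is $(\varepsilon_0/2)$-flat. For small $\delta$, \eqref{close} then makes $\rho_1$ good, which is impossible. If instead $|x|<R-\kappa$, then \eqref{close} gives $\avg_{B_\rho(x)}\bar u\ge c_\kappa-C\rho^{-n}\sqrt\delta$ for $\rho\le\kappa/2$. This contradicts \eqref{mean}, on fixing $\rho$ small and then taking $\delta$ small. The claim follows.
\end{proof}

\subsection*{Completion of the proof}

By \eqref{crude}, Theorem~\ref{thm:pos} is trivial when $d>1/2$. Suppose $d\le1/2$. We show that $\norm g_{p'}\le C$, which is immediate for $p=1$ and $p=\infty$. For other $p$, normalize $\norm{u_+}_p=1$ for a moment, so that $\norm f_q\le2\gamma$. Then \eqref{crude} bounds $\norm{u_+}_{p+\kappa}$ for a fixed small $\kappa>0$. H\"older's inequality
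\[
 1\le\Bigl(\int u_+^{p-1}\Bigr)^{\kappa}\int u_+^{p+\kappa}
\]
now bounds $\norm g_{p'}=1/\int u_+^{p-1}$.

Since $\gamma\ge\beta/C_n$, \eqref{M} gives $M\le C$, and hence $c_*\le C$. Proposition~\ref{prop:key} and \eqref{deltad} prove the first estimate of the theorem. With $\norm f_q=1$ they also give $\norm f_{L^q(\{u<0\})}\le Cd^{1/q}$. The second estimate then follows from \eqref{crude}. \qed

\medskip
Near the critical line $M$ need not stay bounded, but $c_*$ does if $q>2-2/n$. Indeed, put $G(s)=\int_s^1I^{-2}$. Then $W+c_*\le G$, and so
\[
 \tfrac14\bigl(c_*-G(3/4)\bigr)_+^{r-1}\le\int(f_0)_-=\int(f_0)_+\le\int_0^1G^{r-1}.
\]
The last integral is finite when $q>2-2/n$. Thus Proposition~\ref{prop:key}, \eqref{deltad} and \eqref{sobolev} give, for $\norm f_q=1$,
\begin{equation}\label{critical}
 \norm{u_-}_p\le Cd^{1/q},
\end{equation}
uniformly for $1\le p<p^*$ and for $q$ in compact subsets of $(2-2/n,n/2)$.

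\subsection*{From one sign to ball minimality}

A \emph{competing sequence} at $(p,q)$ consists of exponents $(p_j,q_j)\to(p,q)$ in the compact range and functions $u_j\in C_c^\infty(\Omega_j)$ such that
\[
 |\Omega_j|=1,\qquad\norm{\Delta u_j}_{q_j}=1,\qquad\liminf_j\gamma_{p_j,q_j}\norm{u_j}_{p_j}\ge1 .
\]
Say that $(p,q)$ has the \emph{one-sign property} if $\min_\pm\norm{(u_j)_\pm}_{p_j}\to0$ along every competing sequence.

\begin{lemma}[One sign suffices]\label{lem:reduce}
Let $p<\infty$ and $q>1$, and suppose $(p,q)$ has the one-sign property. If $\beta>0$, then \eqref{main} holds at $(p,q)$, and also at all nearby pairs if $q<\infty$. If $\beta=0$ and $q>2-2/n$, then \eqref{main} holds at all nearby pairs in the compact range.
\end{lemma}

\begin{proof}
Normalize $\norm{\Delta u}_q=1$. Use Theorem~\ref{thm:pos} when $\beta>0$. When $\beta=0$, use \eqref{critical} and the fact that $p>q$. We get $d_0,\kappa>0$ such that, uniformly for the pairs in question,
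\[
 \gamma^p\norm u_p^p\le(1-d)^p+Cd^{1+\kappa}\le1-d/2\qquad\text{whenever }d\le d_0 .
\]
By the one-sign property, after shrinking the neighborhood there is $\kappa'>0$ such that $\gamma\norm u_p\ge1-\kappa'$ implies $d\le d_0$ for $u$ or for $-u$. Fix a pair in this neighborhood. Since $d\ge c\A(\Omega)^2$, every $u$ satisfies $\gamma\norm u_p\le1-c\A(\Omega)^2$. Taking $\Omega=B$ shows that $\gamma=\Gamma_{p,q}(B)$, and \eqref{main} follows.
\end{proof}

\section{Planar proof --- inequality in Theorem~\ref{thm:plane}}\label{sec:plane}

We must rule out two balls that exchange flux across their whole boundaries. The first two lemmas hold in every dimension. A superscript $\pm$ marks the quantities of Section~\ref{sec:level} formed from $\pm u$.

\begin{lemma}[Two balls cannot exchange all their flux]\label{lem:exchange}
Let $u_j\in C_c^\infty(\Omega_j)$ with $|\Omega_j|=1$, and let $t_j^\pm>0$ be regular values of $\pm u_j$ tending to zero. Put $E_j^\pm=\{\pm u_j>t_j^\pm\}$. Suppose that $\liminf|E_j^+|>0$, and that $\theta_j^\pm\to1$ and $\Phi_j^\pm\to N>0$ at these levels. Then $\int_{\Omega_j\setminus(E_j^+\cup E_j^-)}|\Delta u_j|$ does not tend to zero.
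\end{lemma}

\begin{proof}
Suppose it does. Let $\sigma_j^\pm$ be surface measure on $\partial E_j^\pm$ weighted by $|\nabla u_j|$. The truncation of $u_j$ at the levels $-t_j^-$ and $t_j^+$ tends to zero in $L^1$. Its Laplacian is $\sigma_j^--\sigma_j^+$ plus a function tending to zero in $L^1$. So $\sigma_j^+-\sigma_j^-\to0$ in distributions, after any translations.

With respect to $\langle\cdot\rangle$, the measure $\sigma_j^\pm/\Phi_j^\pm$ has density $Y^2$, and normalized surface measure has density $Y/\langle Y\rangle$. By \eqref{Y}, their difference tends to zero in total variation. By \eqref{Y} and \eqref{fmp}, the sets $E_j^\pm$, translated and rescaled to unit volume, converge to $B$ in $L^1$. Their perimeters converge too, and hence their surface measures converge weakly.

Translate and pass to a subsequence so that $E_j^+$ converges to a ball $B^+$. Then $\sigma_j^+$ tends to the uniform measure of mass $N$ on $\partial B^+$. A subsequence of $\sigma_j^-$ tends to zero, or to a point mass, or to a uniform measure on the boundary of a ball $B^-=\lim E_j^-$. In the last case $B^-$ is disjoint from $B^+$. Each possibility is a contradiction.
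\end{proof}

For a concave function $F$ on $[0,1]$ that vanishes at both endpoints, put
\[
 v_a(s)=\int_s^aF(\sigma)I^{-2}\,d\sigma\quad(s<a),\qquad
 w_b(s)=\int_s^bF(1-\sigma)I^{-2}\,d\sigma\quad(s<b),
\]
and extend both by zero.

\begin{lemma}[Two-ball criterion]\label{lem:twoball}
Let $p<\infty$ and $q>n/2$. Suppose that
\begin{equation}\label{twoball}
 \gamma^p\bigl(\norm{v_a}_p^p+\norm{w_{1-a}}_p^p\bigr)\le\norm{F'}_q^p
\end{equation}
for all such $F$ and all $0<a<1$. Then $(p,q)$ has the one-sign property.
\end{lemma}

\begin{proof}
Take a competing sequence along which neither part tends to zero. Let $F_j$ be the primitive of the signed decreasing rearrangement of $f_j=-\Delta u_j$. Then $\Phi_j^+(s)\le F_j(s)$ and $\Phi_j^-(s)\le F_j(1-s)$. These functions are uniformly H\"older continuous. Along a subsequence, $F_j\to F$ and $\Phi_j^\pm\to\Phi^\pm$ uniformly, with $\norm{F'}_q\le1$. The measures of $\{\pm u_j>0\}$ tend to limits $a$ and $b$, which are positive by \eqref{crude}.

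Since $q>n/2$, formula \eqref{talenti} bounds the rearrangements of $(u_j)_\pm$ by $v_a+o(1)$ and $w_b+o(1)$, uniformly. Upper semicontinuity of $\gamma$ and \eqref{twoball} give
\[
 1\le\gamma^p\liminf_j\norm{u_j}_{p_j}^{p_j}\le\gamma^p\bigl(\norm{v_a}_p^p+\norm{w_b}_p^p\bigr)\le1 .
\]
Hence $F>0$ on $(0,1)$, $b=1-a$, and the two rearrangements converge to $v_a$ and $w_b$ in $L^1$. By \eqref{talenti}, this forces $\theta_j^\pm\to1$ in measure on $(0,a)$ and $(0,b)$ respectively, and $\Phi^+(a)=\Phi^-(b)=F(a)$.

Choose regular levels, with ranks tending to $a$ and $b$, at which $\theta_j^\pm\to1$. Their heights tend to zero. The measure of $\Omega_j\setminus(E_j^+\cup E_j^-)$ tends to zero, and so does the integral of $|f_j|$ over that set, by H\"older's inequality. This contradicts Lemma~\ref{lem:exchange}.
\end{proof}

\subsubsection*{The case $q>1$}

For $p=\infty$, choose the sign of $u$ so that $\norm u_\infty=\norm{u_+}_\infty$ and apply Theorem~\ref{thm:pos}.

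For $p<\infty$ we use paired comparison \cite[Theorem 1]{BL2}. It says that on a bounded open planar set, the Dirichlet solution with mean-zero source $f\in L^2$ has $L^p$ norm at most the larger of the norms of the solutions on the equal-area disk with sources $f^*$ and $(-f)^*$. Apply it to two disjoint disks of areas $a$ and $1-a$, carrying the sources $F'(s)$ and $F'(1-s)$. The result is
\[
 \norm{v_a}_p^p+\norm{w_{1-a}}_p^p\le\max\{\norm{v_1}_p^p,\norm{w_1}_p^p\}.
\]
Piecewise linear approximation of $F$ removes the assumption $F'\in L^2$. Now \eqref{radial} gives \eqref{twoball}, and Lemmas~\ref{lem:twoball} and~\ref{lem:reduce} prove \eqref{main}.

\subsubsection*{The case $q=1$}

Let $T(\Omega)=\max_{w\in H_0^1(\Omega)}\int(2w-|\nabla w|^2)$ be the torsional rigidity. We prove the stronger estimate
\begin{equation}\label{torsion}
 \Gamma_{p,1}(\Omega)\ge\Gamma_{p,1}(B)\bigl(1+c\,(T(B)-T(\Omega))\bigr).
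\end{equation}
It implies \eqref{main}, because $T(B)-T(\Omega)\ge c\A(\Omega)^2$ by the theorem of Brasco, De Philippis and Velichkov \cite{BDV}.

Here $I^2=4\pi s$ and $G(s)=(4\pi)^{-1}\log(1/s)$. If $G_\Omega$ is a Green function of a smooth domain, then
\begin{equation}\label{green}
 \Gamma_{p,1}(\Omega)\le2/\norm{G_\Omega}_p .
\end{equation}
To see this, test with $\chi(G_\Omega)$, where $\chi'$ is compactly supported in $(0,\infty)$ and rises from $0$ to $1$ and back. Then $\norm{\Delta\chi(G_\Omega)}_1=\int|\chi''|=2$, and we let $\chi'$ increase to $1$.

Normalize $\norm f_1=2$, so that $\Phi^\pm\le1$. By \eqref{talenti}, $u^*(s)\le G_a(s):=G(s/a)$ on $(0,a)$. Use the inequality $G_a^p-(u^*)^p\ge G_a^{p-1}(G_a-u^*)$, Fubini's theorem and the monotonicity of $G_a$ to get
\begin{equation}\label{q1}
 a-\frac{\norm{u_+}_p^p}{\norm G_p^p}\ge c\int_0^a(1-\theta\Phi)\,ds .
\end{equation}
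The same holds for $u_-$, with $b=|\{u<0\}|$ in place of $a$. We may assume $a\ge b$. Put
\[
 d_+=1-\frac{\norm{u_+}_p^p}{\norm G_p^p}\ge b,\qquad d_1=1-\frac{\norm u_p^p}{\norm G_p^p}\ge0 .
\]

The trial function $w=\int_0^{u_+}\mu(t)\,dt$ shows that
\[
 T(\Omega)\ge\int_0^\infty\mu^2(2-\Phi)\,dt\ge\int_0^\infty\mu^2\,dt=\frac1{4\pi}\int_0^1s\,\theta\Phi\,ds .
\]
Since $T(B)=1/(8\pi)$, estimate \eqref{q1} yields $T(B)-T(\Omega)\le Cd_+$.

We claim there is $\kappa>0$ such that $d_1\le\kappa$ implies $\norm{u_-}_p^p\le(1-\kappa)b\norm G_p^p$. If not, there is a sequence along which $d_1\to0$, $\liminf a_j\ge1/2$, and, by \eqref{q1}, the averages of $1-\theta_j^\pm\Phi_j^\pm$ over $(0,a_j)$ and $(0,b_j)$ tend to zero. Choose regular levels with ranks $(1-o(1))a_j$ and $(1-o(1))b_j$ at which $\theta_j^\pm\Phi_j^\pm\to1$. Their heights tend to zero, by \eqref{talenti}. Since $\int_{E_j^\pm}f_j\to\pm1$ and $\norm{f_j}_1=2$, the integral of $|f_j|$ over the remaining set tends to zero. Lemma~\ref{lem:exchange} forbids this, proving the claim.

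Thus either $d_1>\kappa$, or $d_1\ge d_+-(1-\kappa)b\ge\kappa d_+$. In both cases $d_1\ge c(T(B)-T(\Omega))$. Together with \eqref{green} for the disk, this proves \eqref{torsion}. \qed

\section{Higher dimensional proof --- Theorem~\ref{thm:high}}\label{sec:high}

By Lemma~\ref{lem:reduce}, it remains to verify the one-sign property at suitable pairs.

\subsection*{The critical line}

Let $1<q<n/2$ and $p=p^*$. For a competing sequence put $x_j^\pm=\int_{\{\pm u_j>0\}}|f_j|^{q_j}$, so that $x_j^++x_j^-\le1$. We have $\limsup\gamma_{p_j,q_j}\le S_q=\lim S_{q_j}$. Hence \eqref{sobolev} gives
\[
 \liminf_j\bigl((x_j^+)^{p_j/q_j}+(x_j^-)^{p_j/q_j}\bigr)\ge1 .
\]
Since $p>q$, it follows that $\min_\pm x_j^\pm\to0$. The one-sign property follows from \eqref{sobolev}, and part (c) is proved.

\subsection*{Dimension three}

Ashbaugh and Benguria \cite{AB} proved the following for $n=3$. Let $v,w$ be radial functions on two balls of total volume one, vanishing on the boundaries and having equal boundary fluxes. Then
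\[
 \int|\Delta v|^2+\int|\Delta w|^2\ge\gamma_{2,2}^2\Bigl(\int v^2+\int w^2\Bigr).
\]
The functions $v_a$ and $w_{1-a}$ both have flux $F(a)$. So \eqref{twoball} holds at $(2,2)$, and Lemma~\ref{lem:twoball} proves part (b) for $n=3$.

\subsection*{The line $q=2$}

Let $n\ge4$, $q=2$ and $\beta>0$. Define
\begin{equation}\label{free}
 \gamma^\circ=\inf\frac{\norm{\Delta u}_2\,|\{u\ne0\}|^\beta}{\norm u_p}\in(0,\gamma],
\end{equation}
where the infimum is over nonzero $u\in H^2(\R^n)$ with $|\{u\ne0\}|<\infty$.

\begin{lemma}[Compactness with varying exponents]\label{lem:cc}
Let $(p_j,q_j)\to(p,2)$. Suppose $u_j\in W^{2,q_j}(\R^n)$ satisfy $|\{u_j\ne0\}|\le1$, $\norm{\Delta u_j}_{q_j}\le1$ and $\liminf\gamma^\circ\norm{u_j}_{p_j}\ge1$. Then, after translations and along a subsequence, $\norm{u_j-u}_{p_j}\to0$ for some minimizer $u$ of \eqref{free}. In particular, minimizers exist.
\end{lemma}

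\begin{proof}
Choose $\ell<2$ and $\tilde p>\max\{p,2\}$ such that $W^{2,\ell}$ embeds compactly in $L^{\tilde p}$ on cubes. By the Calder\'on--Zygmund and Sobolev inequalities and the volume bound, $u_j$ is bounded in $W^{2,\ell}(\R^n)$ and in $L^{\tilde p}$. Thus $\norm{u_j}_{p_j}-\norm{u_j}_p\to0$.

On each cube $Q$ of the unit lattice,
\[
 \norm{u_j}_{L^p(Q)}\le C\,|Q\cap\{u_j\ne0\}|^{1/p-1/\tilde p}\norm{u_j}_{W^{2,\ell}(Q)} .
\]
H\"older's inequality gives $\sum_Q\norm{u_j}_{L^p(Q)}^\sigma\le C$, where $1/\sigma=1/p-1/\tilde p+1/\ell>1/p$. Order the cubes by decreasing norm. Those after the first $L$ then contribute at most $CL^{1-p/\sigma}$ to $\norm{u_j}_p^p$.

Along a diagonal subsequence, the distance between any two of the ordered cubes either stays bounded or tends to infinity. This divides the cubes into clusters. Let $u^i$ be the local limit of $u_j$ centered at the $i$th cluster, and put $E_i=\norm{\Delta u^i}_2^2$ and $V_i=|\{u^i\ne0\}|$. Then
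\[
 \sum_iE_i\le1,\qquad\sum_iV_i\le1,\qquad\sum_i\norm{u^i}_p^p=\lim_j\norm{u_j}_p^p .
\]
For the first bound, use lower semicontinuity at exponents below $2$ and let the exponent increase to $2$. Each $u^i$ lies in $H^2(\R^n)$, since both $u^i$ and $\Delta u^i$ are square integrable.

Because $p/2+p\beta=1+2p/n$, the arithmetic-geometric mean inequality gives
\[
 1\le\sum_i\bigl(\gamma^\circ\norm{u^i}_p\bigr)^p\le\sum_iE_i^{p/2}V_i^{p\beta}\le\sum_ix_i^{1+2p/n},
\]
where $x_i$ is a fixed convex combination of $E_i$ and $V_i$. As $\sum x_i\le1$, exactly one profile is nonzero. It is a minimizer and carries all the $L^p$ norm. Convergence in $L^p$ follows, and the bound in $L^{\tilde p}$ completes the proof.
\end{proof}

\begin{lemma}[Minimizers have one sign]\label{lem:radial}
Let $n\ge5$, or let $n=4$ and $p=2$. Then $\gamma^\circ=\gamma$, and every minimizer of \eqref{free} has one sign.
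\end{lemma}

\begin{proof}
Let $u$ be a minimizer, scaled so that $S=\{u\ne0\}$ has measure one.

\medskip\noindent\emph{Radial symmetry for $n\ge5$.}
Write $x=\varrho\omega$ with $|\omega|=1$, and let $\nabla_\omega$ and $\Delta_\omega$ be the operators on the unit sphere. Place the origin at a minimum of $y\mapsto\int(|x-y|-|x|)|u|^p\,dx$, so that $\int\omega|u|^p\,dx=0$. The fields $X_i=\nabla_\omega\omega_i$, $1\le i\le n$, satisfy
\[
 \sum_iX_i^2=\Delta_\omega,\qquad\sum_i\omega_iX_i=0,\qquad\sum_i(X_i\phi)(X_i\psi)=\nabla_\omega\phi\cdot\nabla_\omega\psi .
\]
Compose $u$ with the time $t$ flow of $X_i$ on every sphere. Let $E_i(t)$, $V_i(t)$ and $M_i(t)$ be the resulting values of $\norm{\Delta u}_2^2$, $|S|$ and $\norm u_p^p$. The flow is homogeneous of degree one. After changing variables, Hardy's inequality $\norm{\nabla u/\varrho}_2\le C\norm{D^2u}_2$ shows that these three functions are finite and smooth in $t$. It also shows that $\mathcal Q(u)=\frac12\sum_iE_i''(0)$ is a continuous quadratic form on $H^2$.

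Since $\sum X_i^2=\Delta_\omega$ integrates to zero, $\sum V_i''(0)=\sum M_i''(0)=0$. Also $M_i'(0)=(n-1)\int\omega_i|u|^p=0$. Each function $\frac12\log E_i+\beta\log V_i-\frac1p\log M_i$ has a minimum at $t=0$. Summing their second derivatives gives $\mathcal Q(u)\ge0$.

We compute $\mathcal Q(\phi)$ for $\phi\in C_c^\infty(\R^n\setminus\{0\})$, a dense subset of $H^2$. Bochner's formula on the sphere gives
\[
 \Delta X_i\phi=X_i\Delta\phi+\varrho^{-2}\bigl((n-3)X_i\phi-2\omega_i\Delta_\omega\phi\bigr).
\]
Therefore
\begin{align*}
 \mathcal Q(\phi)&=\sum_i\norm{\Delta X_i\phi}_2^2-\norm{\nabla_\omega\Delta\phi}_2^2\\
 &=2(n-3)\int\frac{\nabla_\omega\Delta\phi\cdot\nabla_\omega\phi}{\varrho^2}
 +(n-3)^2\int\frac{|\nabla_\omega\phi|^2}{\varrho^4}+4\int\frac{(\Delta_\omega\phi)^2}{\varrho^4}.
\end{align*}
Integration by parts and Hardy's inequality along rays show that
\begin{align*}
 \int\frac{\nabla_\omega\Delta\phi\cdot\nabla_\omega\phi}{\varrho^2}
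 &=-\int\Bigl(\frac{(\Delta_\omega\phi)^2}{\varrho^4}+\frac{|\partial_\varrho\nabla_\omega\phi|^2}{\varrho^2}+(n-4)\frac{|\nabla_\omega\phi|^2}{\varrho^4}\Bigr)\\
 &\le-\int\frac{(\Delta_\omega\phi)^2}{\varrho^4}-\frac{n(n-4)}4\int\frac{|\nabla_\omega\phi|^2}{\varrho^4}.
\end{align*}
The total coefficient of $(\Delta_\omega\phi)^2/\varrho^4$ is $10-2n\le0$. By density,
\[
 0\le\mathcal Q(u)\le-\tfrac12(n-3)(n^2-6n+6)\int\frac{|\nabla_\omega u|^2}{\varrho^4}.
\]
Since $n^2-6n+6>0$ for $n\ge5$, the minimizer is radial.

\medskip\noindent\emph{The sign for $n\ge5$.}
In the volume variable put $\Psi(s)=\int_0^sf$. Then $u(s)=\int_s^\infty\Psi I^{-2}$ and $\Psi(\infty)=0$, and both $f$ and $\Psi$ vanish almost everywhere off $S$. Close the gaps in $S$ by means of $\sigma(s)=|S\cap(0,s)|\le s$, and define $\varphi(\sigma(s))=f(s)\sgn\Psi(s)$ on $S$. Then $|\Psi(s)|=\int_0^{\sigma(s)}\varphi$, and $\varphi$ has mean zero on $(0,1)$. The function $z$ of \eqref{radial} satisfies
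\[
 |u(s)|\le\int_s^\infty|\Psi|I^{-2}\le z(\sigma(s)).
\]
Thus $\gamma\norm u_p\le\norm f_2=\gamma^\circ\norm u_p$. So $\gamma^\circ=\gamma$, and equality holds in the display almost everywhere on $S$. Hence $\Psi$ has one sign, and so does $u$.

\medskip\noindent\emph{The case $n=4$, $p=2$.}
The set where the quasicontinuous representative of $u$ or of $\nabla u$ is nonzero has measure one. Enclose it in open sets $O_j$ with $|O_j|\to1$. By Hedberg's theorem \cite[Theorem 9.1.3]{AH}, $u\in H_0^2(O_j)$. Suragan \cite[Theorem 1.1 and its corollary]{Su} proved \eqref{main} for $n=4$ and $(p,q)=(2,2)$, on all open sets of finite measure. Since $\Gamma_{2,2}(B)=\gamma$, we get $\gamma^\circ=\gamma$ and $\A(O_j)\to0$. Thus $S$ is a ball up to a null set. Then $u$ is a first clamped eigenfunction of that ball, and it has one sign \cite[Theorem 3.7]{GGS}.
\end{proof}

By upper semicontinuity of $\gamma$, a competing sequence at any of these pairs $(p,2)$ satisfies the hypotheses of Lemma~\ref{lem:cc}. The two lemmas therefore give the one-sign property, and part (b) follows for $n=4$.

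For $n\ge5$, the property now holds on the whole closed segment $q=2$, $1\le p\le2n/(n-4)$, including its critical endpoint, where $2>2-2/n$. The neighborhoods supplied by Lemma~\ref{lem:reduce} cover this compact segment. Hence they contain all pairs in the compact range with $q$ close enough to $2$. This proves part (a). \qed

\section{Equality and sharpness in Theorem~\ref{thm:plane}}\label{sec:equality}

\subsection{Equality for $q=1$}

Suppose $\Gamma_{p,1}(\Omega)=\Gamma_{p,1}(B)$. Then $T(\Omega)=T(B)$ by \eqref{torsion}, and $\A(\Omega)=0$. Since $\Omega$ is open, we may translate so that $\Omega\subset B$. The torsion function of $\Omega$ attains the maximum defining $T(B)$, and so it equals the torsion function of $B$. That function is positive in $B$ but vanishes quasi-everywhere outside $\Omega$. Hence $B\setminus\Omega$ has zero $H^1$-capacity. The converse is \cite[Proposition 9]{BL}. \qed

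\subsection{Sharpness of the exponent}

We use a classical family of quadrature domains. Let $P(z)=\alpha z+\lambda z^3$, with $\lambda$ real and $\alpha>3|\lambda|$. Expanding in power series shows that for every entire function $\phi$,
\[
 \int_{P(\BB)}\phi\,dx=\pi(\alpha^2+3\lambda^2)\,\phi(0)+\tfrac\pi2\alpha^3\lambda\,\phi''(0).
\]
Let $\psi$ be smooth on $[0,1]$, zero near $0$, with $\psi(1)=1$. For small $\varepsilon$, let $D_s$ be the domain in this family for which the right side is $s\phi(0)+\varepsilon\psi(s)\phi''(0)$. These domains are nested, have area $s$, and lie within $O(\varepsilon)$ of the centered disks $B_s$ of the same area. The boundary of $D_1$ is a circle perturbed by a nonzero multiple of $\varepsilon\cos2\vartheta$, up to $O(\varepsilon^2)$. So $\A(D_1)\ge c|\varepsilon|$, and it suffices to show that $\Gamma_{p,q}(D_1)\le\Gamma_{p,q}(B)+C\varepsilon^2$.

For $q=1$, conformal mapping shows that the Green function with pole at the origin satisfies
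\[
 \norm{G_{D_1}}_p^p\ge\pi\alpha^2\norm G_p^p=(1-O(\varepsilon^2))\norm G_p^p .
\]
The claim follows from \eqref{green}, because $\Gamma_{p,1}(B)=2/\norm G_p$ by Section~\ref{sec:plane}.

For $q>1$, the disk has a positive, radially decreasing minimizer \cite[Sections 1 and 7.2]{BL}. Form $g$, $W$, $f_0$ and $M$ from it as in Section~\ref{sec:pos}. H\"older's inequality applied to this minimizer shows that equality holds in \eqref{M}. Since $f_0$ is not constant, we may choose $\psi$ so that $\int f_0\psi'=0$.

Define $f_\varepsilon=f_0(s)$ on $\partial D_s$. This function is equimeasurable with $f_0$, and
\[
 \int\phi f_\varepsilon\,dx=\phi(0)\int_0^1f_0+\varepsilon\phi''(0)\int_0^1f_0\psi'=0 .
\]
Its logarithmic potential $u_\varepsilon$ therefore vanishes outside $D_1$, and so is clamped in $D_1$.

Extend $W$ radially to the plane so that $-\Delta W=g$. It is Lipschitz away from the origin. Hence
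\[
 \int_{D_s}W-\int_{B_s}W=\int\bigl(W-W(s)\bigr)(\one_{D_s}-\one_{B_s})\,dx=O(\varepsilon^2),
\]
and this difference vanishes for $s$ near $0$. Integrating by parts against the monotone function $f_0$ gives
\[
 \norm g_{p'}\norm{u_\varepsilon}_p\ge\int gu_\varepsilon=\int Wf_\varepsilon=M-O(\varepsilon^2).
\]
Since $M=\norm g_{p'}\norm{f_\varepsilon}_q/\gamma$ and $\gamma=\Gamma_{p,q}(B)$, the claim follows. \qed

\end{document}
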